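# Magnetoviscoelastic fluids in a bounded domain with initial data of Koch–Tataru type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetoviscoelastic system in a bounded three-dimensional domain is well posed in a scaling-critical class. The velocity lies in $BMO^{-1}$, the deformation tensor in a Morrey space, and the magnetization in $BMO$. No compatibility conditions and no restriction on the range of the magnetization are needed. Small data give global solutions. The Morrey norm cannot be replaced by any Besov norm of negative order. We also prove convergence to a single equilibrium under a critical condition imposed along one sequence of times.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded connected $C^3$ domain, and let $\mu,\kappa,\alpha>0$ and $\beta\in\mathbb R$. We study

$$
\begin{aligned}
\partial_tu-\mu\Delta u+\nabla\pi&=\nabla\cdot\Sigma,\qquad \nabla\cdot u=0,\\
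\partial_tF-\kappa\Delta F&=(\nabla u)^{\mathsf T}F-u\cdot\nabla F,\\
\partial_tm+u\cdot\nabla m&=-\alpha\, m\times(m\times\Delta m)-\beta\, m\times\Delta m,\qquad |m|=1,\\
(u,F,\partial_\nu m)&=0\quad\text{on }\partial\Omega .
\end{aligned}\tag{1.1}
$$

Here $\Sigma=FF^{\mathsf T}-\nabla m\odot\nabla m-u\otimes u$, $(\nabla m\odot\nabla m)_{ij}=\partial_im\cdot\partial_jm$ and $(\nabla u)_{ij}=\partial_iu_j$. We write $z=(u,F,m)$ and $U=(u,F,\nabla m)$.

### Previous results

Du, Shao and Simonett [1] proved local well-posedness for data in $B^s_{qp}(\Omega)$, $1+3/q<s\le 2-2/p$, that satisfy the boundary conditions. All such data are in $C^1(\overline\Omega)$. They also proved that constant equilibria are stable in this norm, and that solutions bounded in a stronger norm approach the *set* of equilibria. Later work treats a non-isothermal model [2] and the case $\kappa=0$ on the whole space [3, 4], all at subcritical regularity. The introduction of [3] surveys the current literature.

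Critical results are known for subsystems on $\mathbb R^n$:

- Koch and Tataru [5] solved the Navier–Stokes equations for small data in $BMO^{-1}$.
- Wang [6] treated the case $F=0$, $\beta=0$ in $BMO^{-1}\times BMO$.
- For the Landau–Lifshitz–Gilbert equation alone, Melcher [7] and Lin, Lai and Wang [8] assume that $\nabla m_0$ is small in $L^n$ and in a Morrey space, respectively.
- Gutiérrez and de Laire [9] reach $BMO$ for that equation. They assume $\inf|m_0-a|^2\ge2\delta$ for some $a\in\mathbb S^2$, and $[m_0]_{BMO}\le c\delta^6$.

For the Navier–Stokes equations with the no-slip condition there is a theory in critical Besov spaces with finite integrability exponent; see for instance [10]. I know of no $BMO^{-1}$ theorem for that problem in a bounded domain, and of no critical well-posedness result for (1.1) in three dimensions.

### Results

Let $\Omega(x,r)=\Omega\cap B(x,r)$ and $Q_T=\Omega\times(0,T)$, and let $g_{x,r}$ be the mean of $g$ over $\Omega(x,r)$. For $R,T\in(0,1]$, with suprema over $x\in\Omega$, put

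$$
[g]_R^2=\sup_{x,\,r\le R}r^{-3}\int_{\Omega(x,r)}|g-g_{x,r}|^2,\qquad
\|g\|_{M_R}^2=\sup_{x,\,r\le R}r^{-1}\int_{\Omega(x,r)}|g|^2,
$$

$$
\|w\|_{X_T}=\sup_{t\le T}\sqrt t\,\|w(t)\|_\infty+\sup_{x,\,r^2\le T}\Big(r^{-3}\int_0^{r^2}\!\!\int_{\Omega(x,r)}|w|^2\Big)^{1/2}.
$$

We call the last term the Carleson part of the norm. The seminorm $[g]_1$ is equivalent to that of $BMO(\Omega)$, and $g\in VMO$ means that $[g]_R\to0$ as $R\to0$.

Let $V$ be the space of solenoidal fields in $H^1_0(\Omega)$, $P$ the Helmholtz projection, and $A=-\mu P\Delta$ the Stokes operator. For $u_0\in V'$ set

$$
\|u_0\|_{BMO^{-1}}=\inf\Big\{[G]_1:\ \langle u_0,\phi\rangle=-\int_\Omega G:\nabla\phi\ \text{ for all }\phi\in V\Big\}.
$$

Let $VMO^{-1}$ be the closure of $C^\infty_{c,\sigma}(\Omega)$ in this norm. It contains $L^3_\sigma$, because $W^1_3\subset BMO$.

Initial data are taken in $\mathcal H=V'\times L^2\times L^2(\Omega;\mathbb S^2)$ and measured by

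$$
N_T(z_0)=\|e^{-tA}u_0\|_{X_T}+\|F_0\|_{M_{\sqrt T}}+[m_0]_{\sqrt T}.
$$

A *solution* on an interval $I\subset(0,\infty)$ is a triple $z$ that satisfies (1.1) and belongs to $W^{2,1}_p(\Omega\times J)$ for all $p<\infty$ and all compact $J\subset I$. It has *initial value* $z_0$ if $z(t)\to z_0$ in $\mathcal H$ as $t\downarrow0$. Unless indicated otherwise, constants depend only on $\Omega,\mu,\kappa,\alpha,\beta$.

**Theorem 1 (critical well-posedness).** *There are $\varepsilon,\eta,C_*>0$ with $C_*\varepsilon<\eta$ such that the following holds whenever $T\le1$, $z_0\in\mathcal H$ and $N_T(z_0)\le\varepsilon$.*

*(a) There is a solution on $(0,T]$ with initial value $z_0$ and $\|U\|_{X_T}\le C_*N_T(z_0)$. It is unique among solutions with $\lim_{\tau\downarrow0}\|U\|_{X_\tau}<\eta$.*

*(b) The solutions with two such initial values satisfy*

$$
\|U-U'\|_{X_T}+\|m-m'\|_{L^\infty(Q_T)}\le C\big(\|e^{-tA}(u_0-u_0')\|_{X_T}+\|F_0-F_0'\|_{M_{\sqrt T}}+\|m_0-m_0'\|_\infty\big).
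$$

*(c) If $z_0^k\to z_0$ in $\mathcal H$ and $N_T(z_0^k)\le\varepsilon$, then $z^k\to z$ in $C([\tau,T];C^1(\overline\Omega))$ for every $\tau\in(0,T)$.*

**Theorem 2 (local and global existence).**

*(a) Every $z_0\in VMO^{-1}\times L^3\times VMO(\Omega;\mathbb S^2)$ satisfies $N_T(z_0)\le\varepsilon$ for some $T>0$.*

*(b) There is $\varepsilon_0>0$ such that, if*

$$
\|u_0\|_{BMO^{-1}}+\|F_0\|_{M_1}+[m_0]_1\le\varepsilon_0,
$$

*then $N_1(z_0)\le\varepsilon$ and the solution is global. It converges exponentially in $C^1(\overline\Omega)$ to a constant state $(0,0,a)$, $a\in\mathbb S^2$.*

**Theorem 3 (continuation and convergence).** *Let $z$ be a solution with maximal interval $(0,T_+)$.*

*(a) If $T_+<\infty$, then $N_{T_+-t}(z(t))>\varepsilon$ for all $t>0$ with $0<T_+-t\le1$.*

*(b) Suppose that $N_T(z(t_k))\le\varepsilon$ for some $T\in(0,1]$ and some sequence $t_k\uparrow T_+$. Then $T_+=\infty$, and $z(t)\to(0,0,m_*)$ in $W^s_p(\Omega)$ for all $s<2$ and $p<\infty$. Here $m_*$ is a harmonic map into $\mathbb S^2$ with $\partial_\nu m_*=0$.*

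*The hypothesis of (b) holds if $(u,F)(t_k)$ is precompact in $L^3$ and $m(t_k)$ is uniformly equicontinuous.*

**Theorem 4 (norm inflation).** *There are $u_0^n,F_0^n\in C_c^\infty(\Omega)$, times $T_n\to0$ and $\chi\in C_c^\infty(\Omega)$ with the following properties. The data satisfy $u_0^n\to0$ in $BMO^{-1}$ and $F_0^n\to0$ in $B^{-s}_{pq}(\mathbb R^3)$ for all $s>0$ and $p,q\in[1,\infty]$. The solutions with data $(u_0^n,F_0^n,e_3)$ exist up to time $T_n$, and*

$$
\int_\Omega F^n_{21}(T_n)\,\chi\to\infty .
$$

Theorems 1, 2(b) and 3 extend the existence, small-data and asymptotic theorems of [1], respectively. Theorem 2(a) covers all $(u_0,F_0)\in L^3_\sigma\times L^3$ and all $m_0\in C(\overline\Omega;\mathbb S^2)$.

Theorem 2(b) covers $m_0=\gamma(\delta\log|x_1|)$ for small $\delta$ and any unit-speed curve $\gamma:\mathbb R\to\mathbb S^2$. Such maps can have infinite energy and dense range. With $F_0=0$ and $m_0$ constant, we obtain the Koch–Tataru theorem in a bounded domain with the no-slip condition.

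Theorem 4 shows that the apparently natural class $BMO^{-1}\times BMO^{-1}\times BMO$ is too large for (1.1).

### Method

The norms and the splitting into near and far parts come from [5]. The energy estimate for a bounded heat potential, and the comparison of $m$ with the heat extension of $m_0$, come from [12] and [6]. Three further ingredients are needed.

1. We prove a pointwise bound for the gradient of the Stokes kernel in $\Omega$. Its form resembles the half-space bounds of [11].
2. We freeze the gyromagnetic coefficient at the point where $m$ is evaluated, which avoids the stereographic projection of [9]. Freezing coefficients is classical; it is used in a Koch–Tataru setting in [13].
3. The stretching term is not a divergence. We control it by an energy weight built from the heat potential of $|u|^2$, in the spirit of Alinhac's ghost weight and Uchiyama's lemma.

Theorem 3 uses Simon's method [14]. Theorem 4 uses a transfer from high to low frequencies, as in [15].

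## 2. Preliminaries

Put $L_a\xi=\alpha\xi-\beta\,a\times\xi$, so that $L_a\xi\cdot\xi=\alpha|\xi|^2$. The equation for $m$ reads

$$
\partial_tm=L_m\Delta m+f=\partial_j(L_m\partial_jm)+f,\qquad f=\alpha|\nabla m|^2m-u\cdot\nabla m. \tag{2.1}
$$

We write $\Gamma_t(x)=t^{-3/2}e^{-c|x|^2/t}$, with a small constant $c>0$. We use four published results.

**(R1)** ([1, Section 2, Theorem 3.1, Proposition 4.1], with $p=q=6$.) Let $z_0\in W^{5/3}_6(\Omega)\subset C^1(\overline\Omega)$ satisfy the constraints and boundary conditions. Then (1.1) has a unique maximal solution in the class $W^{2,1}_6(Q_\tau)$, $\tau<T_+$. If $T_+<\infty$, then $z(t)$ has no limit in $W_6^{5/3}$ as $t\uparrow T_+$. The energy $\mathsf E=\frac12\int|U|^2$ satisfies

$$
-\mathsf E'=\mathsf D:=\int_\Omega\mu|\nabla u|^2+\kappa|\nabla F|^2+\alpha|\mathcal T(m)|^2,\qquad \mathcal T(m)=\Delta m+|\nabla m|^2m .
$$

If $z_0$ is close to a constant $(0,0,a)$ in $W^{5/3}_6$, the solution is global and converges exponentially in that space to a constant state. The proofs in [1] do not use the assumption $\beta>0$ made there.

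We also use, as in [1, 19], maximal $L^p$ regularity for $A$, for the Dirichlet Laplacian, and for $L_{a(x)}\Delta$ with Neumann conditions and $a\in C(\overline\Omega)$.

**(R2)** (Fröhlich [16].) Let $1<p<\infty$, let $w$ be a Muckenhoupt $A_p$ weight, and let $|\lambda|\ge1$, $|\arg\lambda|\le3\pi/4$. Then $\psi=(\lambda+A)^{-1}Pg$ satisfies

$$
|\lambda|\,\|\psi\|_{L^p(w)}+\|\nabla^2\psi\|_{L^p(w)}\le C\|g\|_{L^p(w)}.
$$

The constant is $A_p$-consistent, that is, uniform over weights with bounded $A_p$ characteristic.

**(R3)** (Eidelman and Ivasishen [17].) For fixed $\zeta$ with $\operatorname{Re}\zeta>0$, the kernel $p_{\zeta t}$ of the Neumann semigroup $e^{\zeta t\Delta_N}$ satisfies

$$
|\nabla_x^i\nabla_y^jp_{\zeta t}(x,y)|\le Ct^{-(i+j)/2}\Gamma_t(x-y),\qquad i,j\in\{0,1\},\quad t\le1 .
$$

The case $j=0$ is the classical Green function estimate. The case $j=1$ follows from it by symmetry and the semigroup law.

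**(R4)** (Feehan and Maridakis [18].) Let $\mathcal X\subset\widetilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces, with $\mathcal X\subset\mathcal X^*$ definite. Let $E$ be a $C^2$ function near $0\in\mathcal X$ whose gradient $\mathcal M$ is real analytic with values in $\widetilde{\mathcal X}$. Suppose that $\mathcal M(0)=0$ and that $\mathcal M'(0)$ is Fredholm of index zero. Then $|E(v)-E(0)|^\vartheta\le C\|\mathcal M(v)\|_{\widetilde{\mathcal X}}$ near $0$, for some $\vartheta\in[\frac12,1)$.

Next we record some elementary facts. The domain satisfies a cone condition, and its intrinsic distance is comparable to the Euclidean one. The usual chaining of balls therefore gives, for $s\le r\le1$,

$$
r^{-3}\int_{\Omega(y,r)}|g-g_{x,r}|^2\le C\Big(1+\frac{|x-y|}r\Big)^2[g]_r^2, \tag{2.2}
$$

$$
s^{-3}\int_{\Omega(y,s)}|g-g_{x,r}|\le C[g]_1\log\Big(2+\frac{r+|x-y|}s\Big). \tag{2.3}
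$$

Define

$$
\|f\|_{Y_T}=\sup_{t\le T}t\|f(t)\|_\infty+\sup_{x,\,r^2\le T}r^{-3}\int_0^{r^2}\!\!\int_{\Omega(x,r)}|f| .
$$

Then $\|vw\|_{Y_T}\le\|v\|_{X_T}\|w\|_{X_T}$. For $x\in\mathbb R^3$, $t\le T$ and $i=0,1$,

$$
\int_0^t\!\!\int_\Omega(t-s)^{-i/2}\Gamma_{t-s}(x-y)|f(s,y)|\,dy\,ds\le Ct^{-i/2}\|f\|_{Y_T}. \tag{2.4}
$$

To see this, use the pointwise bound on $f$ for $s>t/2$, and cover $\Omega$ by balls of radius $\sqrt t$ for $s<t/2$.

**Lemma 2.1.** *Let $\partial_th=\partial_jg_j+f$ in the sense of distributions, with $h$ continuous.*

*(a) If $r=\sqrt{t-s}\le1$ and $|\nabla h|+|g|+r|f|\le\Lambda$ on $\Omega\times[s,t]$, then $|h(s,y)-h(t,x)|\le C\Lambda(|x-y|+r)$.*

*(b) If $\sqrt s\,(|\nabla h|+|g|)+s|f|\le\Lambda$ at all times $s\in(0,T]$, then for $0<s\le t\le T$,*

$$
|h(s,y)-h(t,x)|\le C\Lambda\,\frac{|x-y|+\sqrt{t-s}}{\sqrt t}\Big(\frac ts\Big)^{1/4}.
$$

*Proof.* For (a), take $\phi\in C_c^\infty(\Omega(y,r))$ with $\phi\ge0$, $\int\phi=1$ and $\|\nabla\phi\|_1\le C/r$. At each time, $\int h\phi$ differs from $h(\cdot,y)$ by at most $C\Lambda r$. By the equation, it changes by at most $C\Lambda r$ between the times $s$ and $t$. The spatial Lipschitz bound completes the proof.

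For $s\ge t/2$, (b) follows from (a). For $s<t/2$, apply (a) on dyadic intervals to get $|h(s,y)-h(t,y)|\le C\Lambda\log(t/s)$. ∎

**Lemma 2.2.** *Let $z$ be a solution on $(t-\tau,t]$, $\tau\le1$, with $|U|\le\Lambda$. Then for $6\le p<\infty$,*

$$
\|z\|_{W^{2,1}_p(\Omega\times(t-\tau/2,t))}+\|z(t)\|_{W^{2-2/p}_p}\le C(\Lambda,\tau,p).
$$

*Proof.* By Lemma 2.1(a), $m$ has a space-time modulus of continuity depending only on $\Lambda$. In particular, its time slices lie in a fixed compact subset of $C(\overline\Omega)$. Freezing the coefficient on short time intervals gives maximal $L^p$ regularity for $\partial_t-L_m\Delta$, with a constant depending only on $\Lambda$ and $p$.

Let $\zeta$ be a time cutoff that vanishes near $t-\tau$ and equals one after $t-\tau/2$. The function $(\partial_t-L_m\Delta)(\zeta m)=\zeta'm+\zeta f$ is bounded, so $\zeta m$ is bounded in $W^{2,1}_p$.

The right-hand sides of the equations for $u$ and $F$ are at most $C\Lambda(|\nabla u|+|\nabla F|+|\nabla^2m|)$. Apply maximal regularity to $\zeta(u,F)$ and absorb the first-order terms by interpolation. The trace theorem gives the bound for $z(t)$. ∎

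For the solutions constructed in [1], $z$ and $\nabla z$ are bounded on compact time intervals. The same linear equations, with uniqueness for them, show that these solutions lie in every $W^{2,1}_p$ for positive times. Hence they are solutions in our sense, and every solution has a unique maximal extension. By (R1) and Lemma 2.2,

$$
T_+<\infty\quad\Longrightarrow\quad\limsup_{t\uparrow T_+}\|U(t)\|_\infty=\infty. \tag{2.5}
$$

## 3. The Stokes problem

The operator $S(t)=e^{-tA}P$ is self-adjoint on $L^2$ and maps $L^2$ into $W^2_p$ for all $p<\infty$. It therefore has a continuous kernel $K_t(x,y)=K_t(y,x)^{\mathsf T}$. For each $e\in\mathbb R^3$, the field $K_t(\cdot,x)e$ solves the homogeneous Stokes system with the no-slip condition. Let $d(y)=\operatorname{dist}(y,\partial\Omega)$.

**Lemma 3.1.** *For $t\le1$ we have $|\nabla_yK_t(x,y)|\le Ck_t(x,y)$, where*

$$
k_t(x,y)=\frac{t^{-1/4}}{(\sqrt t+|x-y|)^{5/2}}\Big(\frac1{\sqrt t+|x-y|}+\frac1{\sqrt t+d(y)}\Big).
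$$

*Proof.* Fix $x,y,t$. By (R2) and the contour integral for the semigroup,

$$
\|S(t/2)g\|_{L^p(w)}+t\|\nabla^2S(t/2)g\|_{L^p(w)}\le C\|g\|_{L^p(w)}. \tag{3.1}
$$

Put $\omega_x(\xi)=1+|\xi-x|/\sqrt t$. For $0\le a<3$, the weight $\omega_x^{-a}$ is in $A_1$, uniformly in $x$ and $t$. Recall also that $[w_1w_2^{1-p}]_{A_p}\le[w_1]_{A_1}[w_2]_{A_1}^{p-1}$.

*Step 1: the kernel.* Let $\omega=(\omega_y/\omega_x)^{29/20}$. The weights $\omega^{\pm2}$ are uniformly in $A_2$, and they vary by a bounded factor on balls of radius $\sqrt t$. By (3.1) and the embedding $H^2\subset L^\infty$ at scale $\sqrt t$,

$$
\|\omega^{\pm1}S(t/2)g\|_\infty\le Ct^{-3/4}\|\omega^{\pm1}g\|_2 .
$$

Compose the estimate for $\omega$ with the dual of the estimate for $\omega^{-1}$. This gives $\|\omega S(t)\omega^{-1}\|_{L^1\to L^\infty}\le Ct^{-3/2}$. Evaluating the kernel at $(x,y)$, we get

$$
|K_t(x,y)|\le Ct^{-3/2}\omega_x(y)^{-29/10}. \tag{3.2}
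$$

*Step 2: its gradient.* The weight $\omega_x^{30}$ is uniformly in $A_{12}$, since $30/11<3$. By (3.2), $\|\omega_x^{5/2}K_{t/2}(\cdot,x)\|_{12}\le Ct^{-11/8}$. Apply (3.1) with $p=12$ to the columns of $K_{t/2}(\cdot,x)$. The embedding $W^2_{12}\subset C^1$ at scale $\sqrt t$ then gives

$$
|\nabla_yK_t(x,y)|\le Ct^{-2}\omega_x(y)^{-5/2}.
$$

This proves the lemma if $\ell:=\frac12\min(|x-y|,d(y))\le\sqrt t$.

*Step 3: an interior gain.* Suppose that $\ell>\sqrt t$. Let $B=B(y,\ell)$ and $\psi(s)=K_s(\cdot,x)e$ with $|e|=1$. By (3.2),

$$
|\psi(s)|\le Cs^{-1/4}|x-y|^{-5/2}\quad\text{on }B .
$$

The vorticity $\operatorname{curl}\psi$ solves the heat equation in $B$ for $s>0$. For $\phi\in C_c^\infty(B)$, the field $\operatorname{curl}\phi$ lies in the domain of $A$. Hence, as $s\downarrow0$,

$$
\int\operatorname{curl}\psi(s)\cdot\phi=e\cdot(S(s)\operatorname{curl}\phi)(x)\to e\cdot\operatorname{curl}\phi(x)=0 .
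$$

So, if $\psi$ is extended by zero to $s<0$, its curl is caloric in $B\times(t-\ell^2,t]$. Represent a cutoff of $\operatorname{curl}\psi$ by the heat kernel and integrate the curl by parts. This gives the interior estimate

$$
\sup_{B(y,\ell/2)}|\nabla\operatorname{curl}\psi(t)|\le C\ell^{-7}\int_0^t\!\!\int_B|\psi|\le C\ell^{-2}t^{-1/4}|x-y|^{-5/2}.
$$

Since $-\Delta\psi=\operatorname{curl}\operatorname{curl}\psi$, the gradient estimate for Poisson's equation yields

$$
|\nabla\psi(t,y)|\le C\ell^{-1}\sup_B|\psi(t)|+C\ell\sup_{B(y,\ell/2)}|\nabla\operatorname{curl}\psi(t)|\le C\ell^{-1}t^{-1/4}|x-y|^{-5/2}.
$$

The right-hand side is at most $Ck_t(x,y)$. ∎

We need two properties of $k_t$. First, for $\rho\ge0$,

$$
\int_{\{y\in\Omega:\,|x-y|\ge\rho-\sqrt t\}}k_t(x,y)\log\Big(2+\frac{|x-y|}{\sqrt t}\Big)dy\le Ct^{-1/2}\Big(1+\frac\rho{\sqrt t}\Big)^{-1/4}. \tag{3.3}
$$

Indeed, $|\{y\in\Omega(x,R):d(y)<h\}|\le CR^2h$. Thus the shell $\sqrt t+|x-y|\approx2^j\sqrt t$ contributes at most $Ct^{-1/2}(1+j)^22^{-j/2}$.

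Second, $k_s(x,y')\approx k_t(x,y)$ when $t/2\le s\le t$ and $|y-y'|\le\sqrt t$. For such $s$, and for $g$ vanishing on $B(x,\rho)$, Fubini's theorem gives

$$
\int_\Omega k_s(x,y)|g(y)|\,dy\le C\int_{\{y\in\Omega:\,|x-y|\ge\rho-\sqrt t\}}k_t(x,y)\Big(t^{-3/2}\int_{\Omega(y,\sqrt t)}|g|\Big)dy. \tag{3.4}
$$

For a matrix field $f\in Y_T$, define $\mathcal Bf(t)=\int_0^tS(t-s)\nabla\cdot f(s)\,ds$ by moving the derivative onto the kernel. The proof below shows that the integral converges absolutely.

**Proposition 3.2.** *For $0<\tau\le T\le1$,*

$$
\|\mathcal Bf\|_{L^2(Q_\tau)}^2+\|\mathcal Bf(\tau)\|_{V'}^2\le C\|f\|_{Y_T}\|f\|_{L^1(Q_\tau)}, \tag{3.5}
$$

$$
\|\mathcal Bf\|_{X_T}\le C\|f\|_{Y_T},\qquad \|e^{-tA}u_0\|_{X_1}\le C\|u_0\|_{BMO^{-1}}. \tag{3.6}
$$

*Proof. A pointwise bound.* If $f(s)$ vanishes on $B(x,\rho)$ for all $s$, where $\rho\ge0$, then

$$
|\mathcal Bf(t,x)|\le C\int_0^t\!\!\int_\Omega k_{t-s}(x,y)|f(s,y)|\le Ct^{-1/2}(1+\rho/\sqrt t)^{-1/4}\|f\|_{Y_T}. \tag{3.7}
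$$

For $s>t/2$, use $|f|\le2\|f\|_{Y_T}/t$ and (3.3). For $s<t/2$, use (3.4), integrate in $s$, and then use (3.3).

*Proof of (3.5).* By truncation in time and lower semicontinuity, we may assume that $f$ is bounded. Extend $f$ by zero, and let $W$ solve $(\partial_t-\Delta)W=f$ in $\mathbb R^3$ with $W(0)=0$. By (2.4), $|W|\le C\|f\|_{Y_T}$. Hence

$$
\tfrac12\|W(\tau)\|_2^2+\int_0^\tau\|\nabla W\|_2^2=\int_{Q_\tau}f:W\le C\|f\|_{Y_T}\|f\|_{L^1(Q_\tau)}. \tag{3.8}
$$

Given $h\in L^2(Q_\tau)$ and $\phi\in V$, solve $-\partial_t\psi+A\psi=Ph$ with $\psi(\tau)=\phi$. Extend $\psi$ to $\mathbb R^3$ by an extension operator that is bounded on $L^2$, $H^1$ and $H^2$. By maximal $L^2$ regularity,

$$
\|\partial_t\psi\|_{L^2L^2}+\|\psi\|_{L^2H^2}+\|\psi(\tau)\|_{H^1}\le C(\|h\|_2+\|\phi\|_V).
$$

Integration by parts in $\mathbb R^3\times(0,\tau)$ gives

$$
\begin{aligned}
-\int_{Q_\tau}\mathcal Bf\cdot h-\langle\mathcal Bf(\tau),\phi\rangle&=\iint f:\nabla\psi\\
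&=\int W(\tau):\nabla\psi(\tau)+\iint(\nabla\cdot W)\cdot\partial_t\psi+\iint\partial_jW:\nabla\partial_j\psi .
\end{aligned}
$$

Now (3.5) follows from (3.8) by duality.

*The first bound in (3.6).* The supremum part is (3.7) with $\rho=0$. For the Carleson part on $\Omega(x,r)\times(0,r^2)$, write $f=f_1+f_2$ with $f_1=f1_{B(x,2r)}$. By (3.5), $\|\mathcal Bf_1\|_{L^2(Q_{r^2})}^2\le Cr^3\|f\|_{Y_T}^2$. For $f_2$, use (3.7) with $\rho=r$ and the bound $\int_0^{r^2}t^{-1}(\sqrt t/r)^{1/2}dt\le C$.

*The second bound in (3.6).* Let $G$ represent $u_0$. We may subtract any constant from $G$. Subtracting $G_{x,\sqrt t}$ and using (3.4), (2.3) and (3.3), we get $|e^{-tA}u_0(x)|\le Ct^{-1/2}[G]_1$.

For the Carleson part, split $G-G_{x,r}=G_1+G_2$ as above. The spectral theorem and (2.2) give

$$
\int_0^\infty\|e^{-tA}\nabla\cdot G_1\|_2^2\,dt\le C\|G_1\|_2^2\le Cr^3[G]_1^2 .
$$

Now let $x'\in\Omega(x,r)$ and $t\le r^2$. If $|x'-y|\ge r-\sqrt t$, the logarithm in (2.3), with $s=\sqrt t$, is at most $C\log(2+|x'-y|/\sqrt t)$. So (3.4) and (3.3) give

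$$
|e^{-tA}\nabla\cdot G_2(x')|\le Ct^{-1/2}(\sqrt t/r)^{1/4}[G]_1 ,
$$

and we conclude as for $f_2$. ∎

Let $z$ be a solution with initial value $z_0$ and $U\in X_T$. Apply Duhamel's formula from time $\delta$ and let $\delta\downarrow0$. This gives

$$
u=e^{-tA}u_0+\mathcal B\Sigma. \tag{3.9}
$$

## 4. The magnetization

**Lemma 4.1.** *Let $\bar m(t)=e^{t\Delta_N}m_0$. For $t\le T$ and $x\in\Omega$,*

$$
|\bar m(t,x)-(m_0)_{x,\sqrt t}|+\|\nabla\bar m\|_{X_T}+[\bar m(t)]_{\sqrt T}\le C[m_0]_{\sqrt T}.
$$

*Proof.* Put $b=[m_0]_{\sqrt T}$. The semigroup preserves constants. So (R3) and (2.2) bound both the first term and $\sqrt t\,|\nabla\bar m|$ by $Cb$.

For $r\le\sqrt T$, write $m_0-(m_0)_{x,r}=g_1+g_2$, where $g_1$ is the restriction to $B(x,2r)$. The energy identity gives

$$
\|e^{t\Delta_N}g_1\|_2^2+2\int_0^t\|\nabla e^{s\Delta_N}g_1\|_2^2\,ds=\|g_1\|_2^2\le Cr^3b^2.
$$

On $\Omega(x,r)$, for $t\le r^2$, (R3) and (2.2) give

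$$
|e^{t\Delta_N}g_2|+r|\nabla e^{t\Delta_N}g_2|\le Cr^2\int|x-y|^{-5}|g_2(y)|\,dy\le Cb .
$$

These two estimates bound the Carleson part of $\nabla\bar m$. They also bound the mean oscillation of $\bar m(t)$ for radii $r\ge\sqrt t$. For $r<\sqrt t$, use the gradient bound. ∎

We shall use two energy estimates. Suppose that $h$ is bounded, lies in $W^{2,1}_2$ for positive times, and solves

$$
\partial_th=\partial_j(L_m\partial_jh+g_j)+f,\qquad \partial_\nu h=g_j\nu_j=0\ \text{ on }\partial\Omega .
$$

Test with $\chi^2h$, where $\chi$ is a cutoff between $B(x,r)$ and $B(x,2r)$. Since $L_m\xi\cdot\xi=\alpha|\xi|^2$, we obtain for $r^2\le T$

$$
r^{-3}\int_0^{r^2}\!\!\int_{\Omega(x,r)}|\nabla h|^2\le C\big(\|h\|_\infty+\|g\|_{X_T}+\|f\|_{Y_T}\big)^2. \tag{4.1}
$$

If also $h(t)\to0$ in $L^2$ as $t\downarrow0$, then testing with $h$ gives

$$
\|h(\tau)\|_2^2+\|\nabla h\|_{L^2(Q_\tau)}^2\le C\big(\|g\|_{L^2(Q_\tau)}^2+\|h\|_\infty\|f\|_{L^1(Q_\tau)}\big). \tag{4.2}
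$$

**Proposition 4.2.** *Let $z$ be a solution on $(0,T]$ with initial value $z_0$ and $\|U\|_{X_T}\le\lambda\le1$. Then*

$$
\|m-\bar m\|_\infty+\|\nabla m\|_{X_T}\le C\big([m_0]_{\sqrt T}+\lambda^2\big). \tag{4.3}
$$

*Let $z'$ be another such solution, and suppose that $[m_0]_{\sqrt T}\le\lambda$. Put $b=\|m-m'\|_{L^\infty(Q_T)}$ and $\delta=\|U-U'\|_{X_T}$. Then*

$$
b+\|\nabla(m-m')\|_{X_T}\le C\|m_0-m_0'\|_\infty+C\lambda(b+\delta). \tag{4.4}
$$

*Proof. A representation formula.* For $a\in\mathbb S^2$, the matrix $L_a$ acts as multiplication by $\alpha$ and by $\alpha\pm\mathrm i\beta$ on the ranges of the complementary projections

$$
\Pi_0=a\otimes a,\qquad \Pi_\pm=\tfrac12\big(I-a\otimes a\pm\mathrm i\,a\times\big).
$$

So the Neumann problem for $\partial_t-L_a\Delta$ has the kernel

$$
H^a_t=\Pi_0\,p_{\alpha t}+\Pi_+\,p_{(\alpha+\mathrm i\beta)t}+\Pi_-\,p_{(\alpha-\mathrm i\beta)t}.
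$$

It satisfies the bounds of (R3), and $\int H_t^a(x,y)\,dy=I$. The difference $H^a-H^{a'}$ satisfies the same bounds with an additional factor $|a-a'|$.

Write (2.1) as $\partial_tm-L_a\Delta m=f-\beta\,\partial_j((m-a)\times\partial_jm)$. We claim that $\nabla^im(t,x)=I_1+I_2+I_3$ for $i=0,1$, where

$$
\begin{aligned}
I_1&=\int_\Omega\nabla_x^iH_t^a(x,y)\,m_0(y)\,dy,\qquad I_2=\int_0^t\!\!\int_\Omega\nabla_x^iH^a_{t-s}(x,y)f(s,y)\,dy\,ds,\\
I_3&=\beta\int_0^t\!\!\int_\Omega\nabla_x^i\partial_{y_j}H^a_{t-s}(x,y)\big[(m(s,y)-a)\times\partial_jm(s,y)\big]\,dy\,ds,
\end{aligned}
$$

and where $a=m(t,x)$ is inserted after differentiation.

We have $\|f\|_{Y_T}\le C\lambda^2$, so $|I_2|\le C\lambda^2t^{-i/2}$ by (2.4). Lemma 2.1(b) applies to $m$ with $\Lambda=C\lambda$. Hence $I_3$ converges absolutely, and

$$
|I_3|\le C\lambda^2t^{-1/4}\int_0^t(t-s)^{-i/2}s^{-3/4}\,ds\le C\lambda^2t^{-i/2}. \tag{4.5}
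$$

To prove the claim, fix $a$ and let $\sigma<t$. Duhamel's formula expresses $\nabla^ie^{(t-\sigma)L_a\Delta_N}m(\sigma)$ by the same terms, with the time integrals stopped at $\sigma$. There is no boundary term, because $\partial_\nu m=0$. As $\sigma\uparrow t$, we have $e^{(t-\sigma)L_a\Delta_N}m(\sigma)\to m(t)$ in $W^{5/3}_6\subset C^1$. The claim follows from absolute convergence.

*Proof of (4.3).* In $I_1$, write $m_0=(m_0)_{x,\sqrt t}+(m_0-(m_0)_{x,\sqrt t})$. By (2.2), the second part contributes at most $Ct^{-i/2}[m_0]_{\sqrt T}$. Together with Lemma 4.1, this bounds $\|m-\bar m\|_\infty$ and $\sqrt t\,|\nabla m|$ as required. For the Carleson part, apply (4.1) to $h=m-\bar m$ with $g_j=(L_m-I)\partial_j\bar m$.

*Proof of (4.4).* Now let $h=m-m'$ and $\Lambda=\delta+\lambda b$. Then

$$
\partial_th=\partial_j\big(L_m\partial_jh-\beta\,h\times\partial_jm'\big)+f-f',\qquad\|f-f'\|_{Y_T}\le C\lambda\Lambda. \tag{4.6}
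$$

So Lemma 2.1(b) applies to $h$ with constant $C\Lambda$. Subtract the two representation formulas, in which $a=m(t,x)$, $a'=m'(t,x)$ and $|a-a'|\le b$.

Since $H^a-H^{a'}$ annihilates constants,

$$
t^{i/2}|I_1-I_1'|\le Cb\,[m_0]_{\sqrt T}+C\|m_0-m_0'\|_\infty .
$$

By (2.4), $t^{i/2}|I_2-I_2'|\le C\lambda\Lambda$. For the third term, use the identity

$$
(m-a)\times\partial_jm-(m'-a')\times\partial_jm'=\big(h(s,y)-h(t,x)\big)\times\partial_jm+(m'-a')\times\partial_jh .
$$

Estimate these two terms, and the term containing $H^a-H^{a'}$, as in (4.5). This gives $t^{i/2}|I_3-I_3'|\le C\lambda\Lambda$.

Thus $b$ and $\sqrt t\,|\nabla h|$ are bounded by the right-hand side of (4.4). The Carleson part follows from (4.1) applied to (4.6). ∎

## 5. The deformation tensor

The right-hand side of the equation for $F$ is the bilinear expression

$$
\mathcal R(u,F)_{ik}=\partial_j(u_iF_{jk})-u_i\partial_jF_{jk}-u_j\partial_jF_{ik}. \tag{5.1}
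$$

The next lemma applies to systems with this structure and a bounded number of components.

**Lemma 5.1.** *There is $\eta_1>0$ with the following property. Let $Z$ be vector valued and in $W^{2,1}_p$ for positive times, for all $p<\infty$. Suppose that $Z=0$ on $\partial\Omega$, that $Z(t)\to Z_0$ in $L^2$ as $t\downarrow0$, and that*

$$
\partial_tZ-\kappa\Delta Z=\partial_jg_j+f,\qquad|g|\le w|Z|+\theta,\qquad|f|\le w|\nabla Z|+\theta,
$$

*where $w,\theta\ge0$ and $\|w\|_{X_T}\le\eta_1$. Then for $\tau\le T$,*

$$
\|Z(\tau)\|_2+\|\nabla Z\|_{L^2(Q_\tau)}\le C\big(\|Z_0\|_2+\|\theta\|_{L^2(Q_\tau)}\big). \tag{5.2}
$$

*If $\theta=0$, then also*

$$
\|Z\|_{X_T}\le C\|Z_0\|_{M_{\sqrt T}}. \tag{5.3}
$$

*Proof. The weight.* Extend $w$ by zero, and let $W$ solve $(\partial_t-\Delta)W=w^2$ in $\mathbb R^3$ with $W(0)=0$. By (2.4), $0\le W\le\sigma^2$, where $\sigma=C\eta_1$. Assume $\sigma\le1$, and set

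$$
\Phi=1+\sigma e^{-W/\sigma^2}\in[1,2],\qquad q^2=w^2+|\nabla\Phi|^2 .
$$

Then

$$
(\partial_t-\Delta)\Phi=-e^{-W/\sigma^2}\big(\sigma^{-1}w^2+\sigma^{-3}|\nabla W|^2\big)\le-\frac{q^2}{3\sigma}. \tag{5.4}
$$

*The energy estimate.* Let $r\le1$, and let $\rho>0$ be a function of $x$ with $|\nabla\rho|\le\rho/r$. Put $J(t)=\int_\Omega\rho\,\Phi|Z|^2$. Then

$$
J'=\int\rho|Z|^2\partial_t\Phi-2\int\partial_j(\rho\Phi Z)\cdot(\kappa\partial_jZ+g_j)+2\int\rho\,\Phi Z\cdot f .
$$

Insert (5.4) and integrate the term containing $\Delta\Phi$ by parts once. We obtain

$$
J'+2\kappa\int\rho|\nabla Z|^2+\frac1{3\sigma}\int\rho q^2|Z|^2\le C\int\rho\big((q+r^{-1})|Z|+\theta\big)\big(|\nabla Z|+(q+r^{-1})|Z|\big),
$$

with $C$ independent of $\sigma$. If $\eta_1$ is small, Young's inequality gives

$$
J'+\kappa\int\rho|\nabla Z|^2\le Cr^{-2}J+C\int\rho\,\theta^2 .
$$

Apply Gronwall's lemma from a time $s>0$ and let $s\downarrow0$. The choice $\rho=1$, $r=1$ proves (5.2).

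From now on let $\theta=0$. The choice $\rho(y)=e^{-|x-y|/r}$ gives

$$
\sup_{t\le r^2}\int_\Omega e^{-|x-y|/r}|Z(t,y)|^2dy\le Cr\|Z_0\|_{M_{\sqrt T}}^2,\qquad r^2\le T. \tag{5.5}
$$

This bounds the Carleson part of $\|Z\|_{X_T}$.

*The supremum bound.* Extend $|Z|^2$ by zero. Since $Z=0$ on $\partial\Omega$, we may test the equation with $\phi Z$ for any $\phi\in C_c^\infty(\mathbb R^3)$. With Young's inequality, this gives

$$
(\partial_t-\kappa\Delta)|Z|^2\le2\partial_j(Z\cdot g_j)+Cw^2|Z|^2
$$

in distributions on $\mathbb R^3\times(0,T)$.

Let $G_s$ be the heat kernel with diffusivity $2\kappa$. The heat kernel with diffusivity $\kappa$ is at most $CG_s$, and its gradient is at most $Cs^{-1/2}G_s$. Fix $(t,x)$ and put $y(s)=(G_{t-s}*|Z(s)|^2)(x)$ for $t/2\le s\le t$. On this interval $w\le Ct^{-1/2}$. Duhamel's formula and the semigroup law therefore give

$$
y(s)\le Cy(t/2)+C\int_{t/2}^s\big(t(s-s')\big)^{-1/2}y(s')\,ds' .
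$$

By the singular Gronwall inequality, and by (5.5) with $r=\sqrt t$,

$$
|Z(t,x)|^2=y(t)\le Cy(t/2)\le Ct^{-1}\|Z_0\|^2_{M_{\sqrt T}}. \qquad∎
$$

## 6. Proofs of Theorems 1 and 2

In Steps 1–3 we impose finitely many smallness conditions on $\eta$. The constants denoted by $C$ do not depend on $\eta$.

**Step 1: the a priori bound.** Let $z$ be a solution with initial value $z_0$ and $\|U\|_{X_\tau}\le\eta$. By (3.9), (3.6), (4.3) and (5.3),

$$
\|U\|_{X_\tau}\le C_1\big(N_\tau(z_0)+\|U\|_{X_\tau}^2\big)
$$

for some $C_1\ge1$. Take $C_1\eta\le\frac12$, so that $\|U\|_{X_\tau}\le2C_1N_\tau(z_0)$.

The function $\tau\mapsto\|U\|_{X_\tau}$ is continuous on $(0,T]$ if it is finite for small $\tau$. A continuity argument therefore proves

$$
\lim_{\tau\downarrow0}\|U\|_{X_\tau}<\eta\ \text{ and }\ 2C_1N_T(z_0)<\eta\quad\Longrightarrow\quad\|U\|_{X_T}\le2C_1N_T(z_0). \tag{6.1}
$$

**Step 2: differences.** Let $z,z'$ be solutions for which $\|U\|_{X_T}$, $\|U'\|_{X_T}$, $N_T(z_0)$ and $N_T(z_0')$ are at most $\eta$. Let $b,\delta$ be as in Proposition 4.2, and let $d_0$ be the sum on the right of Theorem 1(b). By (3.9) and (3.6), $v=u-u'$ satisfies

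$$
\|v\|_{X_T}\le d_0+C\eta\delta .
$$

For any $\ell>\|v\|_{X_T}/\eta$, the pair $Z=(F-F',\ell F')$ solves

$$
(\partial_t-\kappa\Delta)Z=\big(\mathcal R(u,F-F')+\mathcal R(v/\ell,\ell F'),\ \mathcal R(u',\ell F')\big).
$$

Lemma 5.1 applies with $w=C(|u|+|u'|+|v|/\ell)$, because $\|w\|_{X_T}\le C\eta$. Hence $\|F-F'\|_{X_T}\le Cd_0+C\ell\eta$.

Let $\ell\downarrow\|v\|_{X_T}/\eta$ and add (4.4). We get $b+\delta\le Cd_0+C\eta(b+\delta)$. For small $\eta$, this yields

$$
b+\delta\le Cd_0. \tag{6.2}
$$

**Step 3: uniform attainment of the initial value.** Assume again that $\|U\|_{X_T}\le\eta$ and $N_T(z_0)\le\eta$. Put

$$
\varpi(\tau)=\|e^{-tA}u_0\|_{L^2(Q_\tau)}+\|\nabla\bar m\|_{L^2(Q_\tau)}+\sqrt\tau\,\|F_0\|_2 .
$$

As functions of $z_0$, these are seminorms on $V'\times L^2\times L^2$. They are uniformly bounded and tend to zero pointwise as $\tau\downarrow0$. So $\varpi(\tau)\to0$ uniformly on compact subsets of $\mathcal H$.

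By (3.5), (4.2), (4.3) and (5.2),

$$
\begin{aligned}
\|u(\tau)-e^{-\tau A}u_0\|_{V'}+\|u-e^{-tA}u_0\|_{L^2(Q_\tau)}&\le C\eta\|U\|_{L^2(Q_\tau)},\\
\|m(\tau)-\bar m(\tau)\|_2+\|\nabla(m-\bar m)\|_{L^2(Q_\tau)}&\le C\varpi(\tau)+C\eta^{1/2}\|U\|_{L^2(Q_\tau)},\\
\|F\|_{L^2(Q_\tau)}&\le C\varpi(\tau).
\end{aligned}
$$

For small $\eta$ it follows that $\|U\|_{L^2(Q_\tau)}\le C\varpi(\tau)$. Hence all the left-hand sides are at most $C\varpi(\tau)$.

For a matrix field $\phi\in C_c^\infty(\Omega)$, apply (5.2) to $Z=F-\phi$ with $\theta=C_\phi(1+|u|)$. This gives

$$
\|F(\tau)-F_0\|_2\le C\|F_0-\phi\|_2+C_\phi\big(\sqrt\tau+\varpi(\tau)\big).
$$

Consequently $z(\tau)\to z_0$ in $\mathcal H$, uniformly over all such solutions whose initial values lie in a given compact subset of $\mathcal H$. We now fix $\eta$.

**Step 4: approximation of the data.** Suppose that $N_T(z_0)\le\varepsilon$, with $\varepsilon$ small. We construct data $z_0^\delta$, admissible in (R1), such that $z_0^\delta\to z_0$ in $\mathcal H$ as $\delta\downarrow0$ and $N_T(z_0^\delta)\le C_2N_T(z_0)$, where $C_2\ge1$.

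*Velocity.* Put $u_L=e^{-tA}u_0$ and $u_0^\delta=u_L(\delta)$. For small $\delta$, continuity gives $\sqrt t\,\|u_L(t)\|_\infty\le2\|u_L\|_{X_T}$ on $(0,T+\delta]$. The interval $(\delta,\delta+r^2)$ is covered by $(0,r^2]$ and $(\max(\delta,r^2),\delta+r^2)$. On the latter, $\int dt/t\le\log2$. Thus $\|u_L(\cdot+\delta)\|_{X_T}\le C\|u_L\|_{X_T}$.

*Deformation.* Let $F_0^\delta$ be a mollification of $F_01_{\{d>2\delta\}}$ at scale $\delta$. This increases the Morrey norm by at most a constant factor.

*Magnetization.* Since $|m_0|=1$, we have $1-|(m_0)_{x,\sqrt\delta}|\le C\varepsilon$. Lemma 4.1 then gives $|\bar m(\delta)|\ge\frac12$. Put $m_0^\delta=\bar m(\delta)/|\bar m(\delta)|$. This map satisfies the Neumann condition. The map $\xi\mapsto\xi/|\xi|$ is Lipschitz on $\{|\xi|\ge\frac12\}$, so $m_0^\delta\to m_0$ in $L^2$, and $[m_0^\delta]_{\sqrt T}\le C[m_0]_{\sqrt T}$ by Lemma 4.1.

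**Step 5: proof of Theorem 1.** Put $C_*=2C_1C_2$, and decrease $\varepsilon$ so that $C_*\varepsilon<\eta$. Let $z^\delta$ be the solution given by (R1). Since $U^\delta$ is bounded near $t=0$, (6.1) applies on every interval $(0,\tau]$ with $\tau\le T$ and $\tau<T_+$. By (2.5), $z^\delta$ exists beyond time $T$, and $\|U^\delta\|_{X_T}\le C_*N_T(z_0)$.

By Lemma 2.2, a subsequence converges weakly in $W^{2,1}_p(\Omega\times(\tau,T))$ and strongly in $C([\tau,T];C^1(\overline\Omega))$, for all $p<\infty$ and $\tau>0$. The limit is a solution, and it satisfies the same bound by Fatou's lemma. By Step 3, its initial value is $z_0$.

Uniqueness and part (b) follow from (6.1) and (6.2). Part (c) follows from the same compactness argument together with uniqueness. ∎

**Proof of Theorem 2.** (a) If $\phi\in C^\infty_{c,\sigma}$, then $e^{-tA}\phi$ is bounded, so $\|e^{-tA}\phi\|_{X_T}\le C_\phi\sqrt T$. By (3.6), $\|e^{-tA}u_0\|_{X_T}\to0$ as $T\to0$, uniformly on compact subsets of $VMO^{-1}$.

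By Hölder's inequality, $\|F_0\|_{M_R}\le C\sup_x\|F_0\|_{L^3(\Omega(x,R))}$. This tends to zero uniformly on compact subsets of $L^3$. Finally, $[m_0]_R\to0$ for $m_0\in VMO$, and the convergence is uniform on uniformly equicontinuous families. This proves (a), and also the last sentence of Theorem 3.

(b) By (3.6), $N_1(z_0)\le C\varepsilon_0$. Theorem 1 gives $|U|\le C\varepsilon_0$ for $\frac12\le t\le1$. So $\|z(1)-(0,0,a)\|_\infty\le C\varepsilon_0$, where $a$ is any value of $m(1)$.

By Lemma 2.2, $z(1)$ is bounded in $W^{11/6}_{12}$, uniformly for small $\varepsilon_0$. By interpolation, $\|z(1)-(0,0,a)\|_{W^{5/3}_6}\to0$ as $\varepsilon_0\to0$. Now apply the stability statement in (R1). Its radius is independent of $a$, because (1.1) is invariant under rotations of $m$. ∎

## 7. Proof of Theorem 3

(a) Suppose that $N_{T_+-t}(z(t))\le\varepsilon$. By uniqueness, $z(t+\cdot)$ coincides with the solution of Theorem 1. Then $U$ is bounded near $T_+$, which contradicts (2.5).

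(b) Since $N_T$ is nondecreasing in $T$, part (a) gives $T_+=\infty$. By Theorem 1, $U$ is bounded on $[t_k+T/4,t_k+T]$, uniformly in $k$.

Since $\int_1^\infty\mathsf D<\infty$, there are times $s_k\in[t_k+T/2,t_k+T]$ with $\mathsf D(s_k)\to0$. By Lemma 2.2, a subsequence of $z(s_k)$ converges in $C^1(\overline\Omega)$ to some $z_*=(0,0,m_*)$. The map $m_*$ solves $\mathcal T(m_*)=0$, $\partial_\nu m_*=0$ weakly, so it lies in every $W^2_p$. Moreover $\mathsf E(t)\downarrow\mathsf E_*:=\mathsf E(z_*)$.

*A gradient inequality.* Constants may now depend on the solution. Let

$$
\mathcal X=\{v\in H^2:\ \partial_\nu v=0,\ v\cdot m_*=0\},\qquad\widetilde{\mathcal X}=\{v\in L^2:\ v\cdot m_*=0\},
$$

and let $\Pi=I-m_*\otimes m_*$. The formula $m=(m_*+v)/|m_*+v|$, with $v\in\mathcal X$ small, parametrizes the sphere-valued Neumann maps near $m_*$ in $H^2$. Its inverse is $v=m/(m\cdot m_*)-m_*$.

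The $L^2$ gradient of $E(v)=\frac12\int|\nabla m|^2$ is

$$
\mathcal M(v)=-\Pi\,\mathcal T(m)/|m_*+v| .
$$

It is analytic from a neighbourhood of $0$ in $\mathcal X$ to $\widetilde{\mathcal X}$, because $H^2$ is an algebra and $H^1\subset L^4$. Its derivative is $\mathcal M'(0)v=-\Pi\Delta v-|\nabla m_*|^2v$.

The Neumann Laplacian is Fredholm of index zero from its domain in $H^2$ to $L^2$. It commutes with $\Pi$ up to a compact operator, so it is block diagonal up to a compact operator. Its normal block is $\varphi m_*\mapsto(\Delta\varphi-|\nabla m_*|^2\varphi)m_*$, which has index zero. Hence the tangential block, and with it $\mathcal M'(0)$, is Fredholm of index zero. By (R4),

$$
\Big|\int|\nabla m|^2-\int|\nabla m_*|^2\Big|^\vartheta\le C\|\mathcal T(m)\|_2 \tag{7.1}
$$

for sphere-valued Neumann maps $m$ near $m_*$ in $H^2$.

Inequality (7.1) remains true for such maps $m\in H^2$ that are close to $m_*$ only in $C^1$. Indeed, elliptic regularity gives

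$$
\|m-m_*\|_{H^2}\le C\big(\|\mathcal T(m)\|_2+\|m-m_*\|_{C^1}\big).
$$

So either $m$ is close to $m_*$ in $H^2$, or $\|\mathcal T(m)\|_2$ is bounded below and (7.1) is trivial.

*Convergence.* Fix a small $\sigma>0$. While $\|z(t)-z_*\|_{C^1}\le\sigma$, (7.1) and Poincaré's inequality give $(\mathsf E-\mathsf E_*)^\vartheta\le C\mathsf D^{1/2}$. Since $\partial_tm=L_m\mathcal T(m)-u\cdot\nabla m$, we also have $\|\partial_tm\|_2\le C\mathsf D^{1/2}$.

If $\mathsf E(t)=\mathsf E_*$ for some $t$, then $z$ is stationary afterwards and we are done. Otherwise, as long as $z$ stays in this neighbourhood,

$$
\|\partial_tm\|_2\le-C\frac d{dt}(\mathsf E-\mathsf E_*)^{1-\vartheta}. \tag{7.2}
$$

Suppose that for all large $k$ there is a first time $\tau_k>s_k$ with $\|z(\tau_k)-z_*\|_{C^1}=\sigma$. By (7.2), $m(\tau_k)\to m_*$ in $L^2$. The field $U$ is uniformly bounded on $[\tau_k-T/4,\tau_k]$. So, by Lemma 2.2, a subsequence of $z(\tau_k)$ converges in $C^1$. Its limit has magnetization $m_*$ and energy $\mathsf E_*$, so it equals $z_*$. This contradicts the definition of $\tau_k$.

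Hence $z(t)$ eventually stays within distance $\sigma$ of $z_*$. Since $\sigma$ is arbitrarily small, $z(t)\to z_*$ in $C^1$. Lemma 2.2 and interpolation give convergence in $W^s_p$ for all $s<2$ and $p<\infty$. ∎

## 8. Proof of Theorem 4

Fix $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\chi\not\equiv0$. For large $n$, put $K=\log n$, $\delta=K^{-1/2}$, $T=n^{-2}$, and

$$
u_0=\delta\operatorname{curl}\big(\chi\cos(nx_1)e_3\big)=\delta n\chi\sin(nx_1)e_2+O(\delta),\qquad F_0=K\chi\cos(nx_1)\,e_1\otimes e_1 .
$$

Then $\|u_0\|_{BMO^{-1}}\le C\delta$ and $\|F_0\|_{B^{-s}_{pq}}=O(Kn^{-s})$. Also $\|F_0\|_{M_{\sqrt T}}\le CK/n$, so $N_T(u_0,F_0,e_3)\le C\delta$. Theorem 1 gives a solution on $(0,T]$ with $\|U\|_{X_T}\le C\delta$.

Write $\|\cdot\|$ for the norm of $L^2(Q_T)$. Covering $\Omega$ by balls of radius $\sqrt T$ shows that $\|\cdot\|\le C\|\cdot\|_{X_T}$. Put

$$
\bar u=e^{-\mu n^2t}u_0,\qquad\bar F=e^{-\kappa n^2t}F_0,\qquad\widetilde F=e^{\kappa t\Delta_D}F_0,
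$$

where $\Delta_D$ is the Dirichlet Laplacian. We have $(\partial_t+A)\bar u=O(\delta n^2)$ and $(\partial_t-\kappa\Delta)\bar F=O(Kn)$. The linear energy estimates give

$$
\|e^{-tA}u_0-\bar u\|\le C\delta/n,\qquad\|\nabla(\widetilde F-\bar F)\|\le CK/n .
$$

By (3.9) and (3.6), $\|u-e^{-tA}u_0\|\le C\delta^2$.

Next consider $Z=(F-\widetilde F,\Lambda\delta\widetilde F)$, where $\Lambda$ is a large fixed constant. As in Step 2 of Section 6, Lemma 5.1 applies with $w=C(|u|+|u|/(\Lambda\delta))$. By (5.2), $\|\nabla(F-\widetilde F)\|\le C\delta K$. Altogether,

$$
\|u\|\le C\delta,\quad\|u-\bar u\|\le C\delta^2,\quad\|\nabla\bar F\|\le CK,\quad\|\nabla(F-\bar F)\|\le C\delta K,\quad\|F\|\le CK/n .
$$

Test the $(2,1)$ component of the equation for $F$ with $\chi$, and use (5.1). Since $(F_0)_{21}=0$,

$$
\int_\Omega F_{21}(T)\chi=\int_{Q_T}\big(\kappa F_{21}\Delta\chi+F_{21}u\cdot\nabla\chi-u_2F_{j1}\partial_j\chi\big)-\int_{Q_T}\chi\,u_2\,\partial_jF_{j1}.
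$$

The first integral on the right is $O(K/n)$. In the second, replacing $(u,F)$ by $(\bar u,\bar F)$ causes an error $O(\delta^2K)=O(1)$. A direct computation now gives

$$
\int_\Omega F_{21}(T)\chi=\delta K\Big(\frac{1-e^{-(\mu+\kappa)}}{2(\mu+\kappa)}\int_\Omega\chi^3+o(1)\Big)+O(1).
$$

Since $\delta K=\sqrt{\log n}\to\infty$, the theorem follows. ∎

## References

1. H. Du, Y. Shao, G. Simonett, *Well-posedness for magnetoviscoelastic fluids in 3D*, arXiv:2203.12488.
2. H. Du, Y. Shao, G. Simonett, *On a thermodynamically consistent model for magnetoviscoelastic fluids in 3D*, arXiv:2305.13432.
3. Y. Shao, G. Simonett, *Global solutions for non-isothermal magnetoviscoelastic fluids in the absence of deformation diffusion*, arXiv:2609.32853.
4. N. Jiang, H. Liu, Y.-L. Luo, *Global classical solutions to an evolutionary model for magnetoelasticity*, arXiv:1904.09531.
5. H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).
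6. C. Wang, *Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data*, Arch. Ration. Mech. Anal. 200 (2011).
7. C. Melcher, *Global solvability of the Cauchy problem for the Landau–Lifshitz–Gilbert equation in higher dimensions*, Indiana Univ. Math. J. 61 (2012).
8. J. Lin, B. Lai, C. Wang, *Global well-posedness of the Landau–Lifshitz–Gilbert equation for initial data in Morrey spaces*, Calc. Var. Partial Differential Equations 54 (2015).
9. S. Gutiérrez, A. de Laire, *The Cauchy problem for the Landau–Lifshitz–Gilbert equation in BMO and self-similar solutions*, Nonlinearity 32 (2019).
10. H. Amann, *On the strong solvability of the Navier–Stokes equations*, J. Math. Fluid Mech. 2 (2000).
11. K. Kang, B. Lai, C.-C. Lai, T.-P. Tsai, *The Green tensor of the nonstationary Stokes system in the half space*, arXiv:2011.00134.
12. H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012).
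13. R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang, *Solutions of the 3D inhomogeneous incompressible Navier–Stokes system with initial velocity in $VMO^{-1}$*, arXiv:2606.20207.
14. L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).
15. J. Bourgain, N. Pavlović, *Ill-posedness of the Navier–Stokes equations in a critical space in 3D*, J. Funct. Anal. 255 (2008).
16. A. Fröhlich, *The Stokes operator in weighted $L^q$-spaces II: weighted resolvent estimates and maximal $L^p$-regularity*, Math. Ann. 339 (2007).
17. S. D. Eidelman, S. D. Ivasishen, *Investigation of the Green matrix for a homogeneous parabolic boundary value problem*, Trans. Moscow Math. Soc. 23 (1970).
18. P. Feehan, M. Maridakis, *Łojasiewicz–Simon gradient inequalities for analytic and Morse–Bott functions on Banach spaces*, J. Reine Angew. Math. 765 (2020).
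19. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
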